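\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Irred}{Irred}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Positively curved 2-complexes]{Positively curved 2-complexes have virtually free fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
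In this paper we study lower bounds on Wilton's curvature invariants of finite $2$-complexes. We prove that a complex of positive minimal irreducible curvature has virtually free fundamental group. In particular, an irreducible $2$-complex whose fundamental group is not virtually free receives an essential map from a closed branched surface of non-positive curvature. For $2$-skeleta of closed manifolds we also bound the diameter of the universal cover, as in the theorem of Bonnet and Myers. The proof uses a system of linear equations to pass from random subcomplexes of the universal cover to finite branched complexes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context of the problem}
A recurring theme in geometry is that curvature bounds restrict the fundamental group. For lower bounds the model statement is the theorem of Bonnet and Myers \cite{Myers}: a closed Riemannian manifold of positive Ricci curvature has compact universal cover, and so its fundamental group is finite. Combinatorial versions were proved by Stone \cite{Stone}, Forman \cite{Forman} and Trout \cite{Trout}. In each of them curvature is a local quantity attached to the cells of a complex.

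In group theory one would like a notion of curvature which does not depend on the choice of a basis in a presentation. Building on Wise's sectional curvature \cite{Wise} and on Calegari's work on stable commutator length \cite{Cal}, Wilton \cite{W1} introduced four such invariants of a finite $2$-complex $X$. One probes $X$ by essential maps $Y\to X$ from finite branched complexes and records the average curvature $\kappa(Y)$. The infimum and the supremum of $\kappa(Y)$ over irreducible $Y$ are denoted by $\rho_-(X)$ and $\rho_+(X)$, and those over closed surfaces by $\sigma_-(X)$ and $\sigma_+(X)$. We recall the definitions in Section \ref{sec:2}.

\begin{thm*}[see {\cite[Theorem 1.1 and Theorem A]{W1}} and \cite{W2}]
Let $X$ be a finite irreducible $2$-complex. The four extrema are attained, rational and computable, and
\[
\rho_-(X)=\sigma_-(X)\le\sigma_+(X)\le\rho_+(X)\le 1.
\]
\end{thm*}

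Wilton's \emph{geography problem} \cite[Problem 1.3]{W1} asks what bounds on these invariants imply about $X$. For upper bounds a good deal is known. If $\rho_+(X)\le 0$, then $X$ is aspherical and $\pi_1(X)$ is locally indicable, and if $\rho_+(X)<0$, then $\pi_1(X)$ is coherent. The complexes with $\rho_-(X)=\rho_+(X)$ are also understood: they are built from surfaces glued along their boundaries. For these results see \cite{W1}, and for further work on $\rho_+$ see \cite{BM,TS}.

In this paper we consider the case of positive curvature. We know of no earlier result which restricts $\pi_1(X)$ by means of a lower bound on $\rho_-(X)$ alone. The usual second variation argument is not available, since the hypothesis concerns closed objects mapping to $X$ and provides no metric.

\subsection{Results and strategy of the proof}
Let $\Irred(X)$ be the set of finite connected irreducible branched complexes equipped with an essential map to $X$. We do not assume that $X$ itself is irreducible.

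\begin{theorem}\label{thm1}
Let $X$ be a finite connected $2$-complex. Suppose that $\kappa(Y)>0$ for all $Y\in\Irred(X)$, as is the case when $\rho_-(X)>0$. Then $\pi_1(X)$ is virtually free.
\end{theorem}

The inequality has to be strict, since the torus has $\rho_-=0$. Also, ``virtually free'' cannot be replaced by ``finite''. Indeed, let $X$ be the complex of the presentation $\langle a,b\mid a^2,b^3\rangle$. By Whitehead's lemma \cite[\S4]{W1}, the fundamental group of the $1$-skeleton of any $Y\in\Irred(X)$ is conjugate into $\langle a\rangle$ or $\langle b\rangle$, and so $\kappa(Y)=1$.

Together with Wilton's theorem, Theorem \ref{thm1} produces surfaces.

\begin{corollary}\label{cor1}
Let $X$ be a finite connected irreducible $2$-complex. Suppose that $\pi_1(X)$ is not virtually free, or that $X$ is aspherical and not contractible. Then there is an essential map $Y\to X$ from a closed branched surface with $\kappa(Y)\le0$.
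\end{corollary}

When $X$ has many $2$-cycles, a small part of the argument gives the full conclusion of Bonnet and Myers. The \emph{gallery distance} between two faces is their distance in the graph in which faces are adjacent if they share an edge.

\begin{theorem}\label{thm2}
Let $X$ be the $2$-skeleton of a triangulated closed connected manifold of dimension at least $3$. If $\rho_-(X)>0$, then any two faces of the universal cover of $X$ are at gallery distance less than $2/\rho_-(X)$. In particular, $\pi_1(X)$ is finite.
\end{theorem}

Let $G=\pi_1(X)$ and let $\ti X$ be the universal cover. Finite subcomplexes of $\ti X$ are not enough to prove Theorem \ref{thm1}, because they may all be reducible, and we do not assume that $G$ has finite quotients. We work instead with $G$-invariant random subcomplexes. The proof has three steps.

\begin{itemize}
\item In Section \ref{sec:2}, we associate to $X$ a finite system of linear equations whose non-negative integer solutions define finite irreducible complexes mapping essentially to $X$. Positive curvature then becomes a linear inequality which holds for all non-negative real solutions, see Corollary \ref{cor:eps}.

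\item In Section \ref{sec:3}, we show that a random set of faces of $\ti X$ has an irreducible core which carries all of its $2$-cycles, and that the local statistics of the core solve the system. In Section \ref{sec:4}, we compare the linear inequality with an $\ell^2$ Euler characteristic. This shows that if there are few cycles, then the components of the core have bounded size.

\item In Section \ref{sec:5}, we average the resulting short cycles to show that $G$ has cohomological dimension at most one over $\BR$, and we apply Dunwoody's theorem.
\end{itemize}

Several ingredients have well-known precedents. The construction of finite covers from gluing equations goes back to Leighton \cite{Lei}, and Bowen \cite{Bowen} used such equations to approximate invariant measures by periodic ones. Our vertex types are a variant of Wilton's origamis \cite{W2}, and the moves in Section \ref{sec:3} are the simplification moves of \cite{W0,W1}. The random set of Section \ref{sec:4} plays the role of the higher-dimensional wired spanning forests of Lyons \cite{Lyons}. We give proofs of the versions that we need.

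\subsection{Related problems and further research}
The example after Theorem \ref{thm1} is reducible. We have not been able to decide whether this is necessary.

\begin{question}
Let $X$ be a finite connected irreducible $2$-complex with $\rho_-(X)>0$. Is $\pi_1(X)$ finite?
\end{question}

By Theorem \ref{thm1} and passing to a finite cover, it remains to treat the case in which $\pi_1(X)$ is free. Our method bounds the size of minimal $2$-cycles and of acyclic irreducible subcomplexes of $\ti X$, but it does not exclude long chains in which the two alternate.

The method also needs the curvature bound to be strict, and so it says nothing about the next case of the geography problem.

\begin{question}
Which groups are fundamental groups of finite $2$-complexes $X$ with $\rho_-(X)\ge0$?
\end{question}

\section{Systems of equations associated to $2$-complexes}\label{sec:2}

In this section we construct the linear system $S(X)$ and translate the hypothesis of Theorem \ref{thm1} into an inequality for its solutions. We begin by recalling the definitions from \cite{W1}.

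\subsection{Branched complexes and curvature}
The $2$-cells of a complex are called \emph{faces}. As in \cite{W1}, faces are attached to the $1$-skeleton along immersed combinatorial loops. Every edge of a graph has two orientations $e\neq\bar e$. Throughout, $X$ is a finite connected $2$-complex, $G=\pi_1(X)$, and $T$ is the universal cover of the $1$-skeleton $X^{(1)}$.

\begin{defn}[Branched complex, curvature]
A \emph{branched complex over $X$} is a $2$-complex $Y$ with a map $Y\to X$ which is combinatorial on $1$-skeleta and is modelled on $z\mapsto z^m$ on each face. The degree $m\ge1$ is the \emph{area} of the face, and $\Area(Y)$ is the sum of the areas. For finite $Y$ with at least one face, put
\[
\tau(Y)=\Area(Y)+\chi(Y^{(1)}),\qquad \kappa(Y)=\tau(Y)/\Area(Y).
\]
\end{defn}

Note that $\tau(Y)=\chi(Y)$ if all faces have area $1$.

For connected $Y$, let $\CA_Y$ be the set of components of the pull-back of the boundary circles of the faces to the universal cover of $Y^{(1)}$. The map $Y\to X$ is \emph{essential} if and only if both induced maps $\pi_1(Y^{(1)})\to\pi_1(X^{(1)})$ and $\CA_Y\to\CA_X$ are injective, see \cite[\S3]{W1}.

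A complex is \emph{visibly irreducible} if the link of every vertex is connected, has at least two vertices, and has neither a vertex of valence one nor a cut vertex. Finite visibly irreducible complexes are irreducible \cite[\S4]{W1}, and they are the only irreducible complexes that we construct. Finally, $\rho_-(X)$ is the infimum of $\kappa$ over $\Irred(X)$.

\subsection{Complexes over a covering graph}
Let $\partial X$ be the disjoint union of the boundary circles of the faces of $X$. Given a covering of graphs $\Gamma\to X^{(1)}$, let $\partial\Gamma$ be the pull-back of $\partial X$ to $\Gamma$. We call the edges of $\partial \Gamma$ \emph{sides} and its vertices \emph{corners}. The sides over an edge of $\Gamma$ are naturally identified with the sides of $X$ over its image, and likewise for corners.

\begin{defn}[Complex over $\Gamma$]
A \emph{complex over $\Gamma$} consists of a union $C$ of compact components of $\partial\Gamma$ and a factorisation
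\[
C\longrightarrow Y^{(1)}\longrightarrow\Gamma
\]
into morphisms of graphs, the first of which is surjective. Attaching a disc along each component of $C$ gives a branched complex $Y$ over $X$.

We call $Y$ \emph{faithful} if no immersed loop in $Y^{(1)}$ has null-homotopic image in $\Gamma$. Equivalently, the pull-back of $Y^{(1)}$ to the universal cover of each component of $\Gamma$ is a forest.
\end{defn}

Thus an edge of $Y$ is a class of sides lying over one edge of $\Gamma$, and a vertex of $Y$ is a class of corners lying over one vertex of $\Gamma$. Since faces are attached along immersions, every link of $Y$ has at least two vertices and no loops.

When $\Gamma=\ti X^{(1)}$, we speak of a \emph{complex over $\ti X$}. In this case the faces of $Y$ form a subset of the faces of $\ti X$, each of area $1$, and every $2$-cycle of $Y$ is a $2$-cycle of $\ti X$.

\begin{lemma}\label{essential}
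Let $Y$ be a finite connected faithful complex over $\Gamma$. Then $Y\to X$ is essential.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is connected, so that $T$ is its universal cover. The maps $\pi_1(Y^{(1)})\to\pi_1(\Gamma)\to\pi_1(X^{(1)})$ are injective. The universal cover of $Y^{(1)}$ is a component of $Y^{(1)}\times_\Gamma T$. Hence $\CA_Y$ is a set of components of $C\times_\Gamma T$. The latter is a union of components of $\partial\Gamma\times_\Gamma T$, and the set of all such components is $\CA_X$.
\end{proof}

\subsection{Types of edges and vertices}
Faithfulness is not a local condition. We now record enough data at each edge to certify it locally.

Let $Y$ be a faithful complex over $\ti X$, and let $Y_T$ be the pull-back of $Y^{(1)}$ to $T$. For a vertex $v$ and an oriented edge $e$ of $\ti X$, denote by $Y_v$ and $Y_e$ the sets of vertices and edges of $Y$ over them. We identify $Y_e$ with $Y_{\bar e}$.

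Lift $e$ to $T$, and let $T_e$ be the component of the complement of this open edge which contains its terminal vertex. For $a,b\in Y_e$, write $a\sim_e b$ if the terminal vertices of their lifts are joined by a path of $Y_T$ lying over $T_e$. This equivalence relation does not depend on the lift of $e$.

\begin{defn}[Types]
The \emph{type of an oriented edge} $e$ consists of its image in $X$, the set of sides over $e$ which belong to $Y$, the partition of this set into the elements of $Y_e$, and the relations $\sim_e$ and $\sim_{\bar e}$. If $e$ has type $s$, we denote the type of $\bar e$ by $\bar s$.

The \emph{type of a vertex} $v$ consists of its image in $X$, the set of corners over $v$ which belong to $Y$, the partition of this set into the elements of $Y_v$, and the types of all oriented edges beginning at $v$.

Let $\CT$ be the finite set of all vertex types which occur in faithful, visibly irreducible complexes over $\ti X$.
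\end{defn}

The type $t$ of $v$ determines the links of the vertices in $Y_v$. It also determines the following graph $\Lambda(t)$. Its vertices are the elements of $Y_v$ together with the $\sim_e$-classes in $Y_e$, for all oriented edges $e$ beginning at $v$. Each $a\in Y_e$ gives an edge of $\Lambda(t)$ joining the initial vertex of $a$ to the class of $a$. Let $\Lambda_e(t)$ be the subgraph obtained by deleting the edges and classes which come from $e$.

\begin{lemma}\label{types}
For every $t\in\CT$ the following hold:
\begin{enumerate}
\item the graph $\Lambda(t)$ is a forest;
\item if the initial vertices of $a,b\in Y_e$ lie in one component of $\Lambda_e(t)$, then $a\sim_{\bar e}b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift $v$ to $T$. In the forest $Y_T$, collapse to a point each component of the part lying over $T_e$, for every $e$ beginning at $v$. The result is a forest, and it is $\Lambda(t)$ up to isolated vertices. A path in $\Lambda_e(t)$ expands to a path of $Y_T$ over $T_{\bar e}$, which gives (2).
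\end{proof}

\subsection{Linear system for the types}
Write $s\in t$ if the edge type $s$ is one of those listed in the vertex type $t$.

\begin{defn}[Linear system $S(X)$]
The system $S(X)$ has a variable $x_t$ for each $t\in\CT$ and, for each edge type $s$, the equation
\begin{equation}\label{glue}
\sum_{t\,:\,s\in t}x_t=\sum_{t\,:\,\bar s\in t}x_t.
\end{equation}
For a type $t$ as above, let $\Area(t)$ be the sum over its corners of the reciprocal of the length of the corresponding face of $X$, and let
\[
\tau(t)=\Area(t)+\#Y_v-\frac12\sum_e\#Y_e,
\]
where $e$ runs over the oriented edges beginning at $v$. Put $\Area(x)=\sum_t x_t\Area(t)$ and $\tau(x)=\sum_t x_t\tau(t)$.
\end{defn}

\begin{prop}\label{realise}
Let $x$ be a non-negative integer solution of $S(X)$. Then there is a finite, possibly empty, branched complex $Y$ over $X$ such that every component of $Y$ belongs to $\Irred(X)$, and $\Area(Y)=\Area(x)$, $\tau(Y)=\tau(x)$.
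\end{prop}
\begin{proof}
For each $t$ take $x_t$ copies of the star of the underlying vertex of $X^{(1)}$, labelled by $t$. By Equation (\ref{glue}), we can pair the half-edges of type $s$ with those of type $\bar s$. This gives a finite covering $\Gamma\to X^{(1)}$ in which every vertex and every oriented edge is labelled by a type.

The sides and corners listed in the labels form a union $C$ of components of $\partial\Gamma$, since both sides of a listed corner and both corners of a listed side are listed. The partitions in the labels define a complex $Y$ over $\Gamma$. Its links are those prescribed by the types, so it is visibly irreducible. Counting corners, edges and vertices gives $\Area(Y)=\Area(x)$ and $\tau(Y)=\tau(x)$. By Lemma \ref{essential}, it remains to show that $Y$ is faithful.

Identify the universal cover of a component of $\Gamma$ with $T$, and pull back $Y^{(1)}$ and the labels. Call the resulting graph $Y_T$. In what follows, $\sim_e$ is the relation recorded in the label of an edge $e$ of $T$.

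We claim that if the terminal vertices of $a,b\in Y_e$ are joined by a path $\gamma$ over $T_e$, then $a\sim_e b$. We use induction on the length of $\gamma$. Let $w$ be the terminal vertex of $e$, and let $t$ be its label. Cut $\gamma$ at its visits to $Y_w$. Each piece leaves along some $a'\in Y_{e'}$, where $e'\ne\bar e$ begins at $w$, stays over $T_{e'}$, and returns along some $b'\in Y_{e'}$. By induction, $a'\sim_{e'}b'$. Hence $\gamma$ defines a path in $\Lambda_{\bar e}(t)$, and the claim follows from Lemma \ref{types}(2). This argument includes the case in which $\gamma$ has length zero.

Suppose now that $Y_T$ contains an embedded cycle. Let $v$ be a vertex of $T$ over which it passes, and let $t$ be the label of $v$. Cut the cycle at its visits to $Y_v$. By the claim, each piece defines a path of length two in $\Lambda(t)$. Together they form a non-trivial closed path without repeated edges, contrary to Lemma \ref{types}(1).
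\end{proof}

\begin{corollary}\label{cor:eps}
Suppose that $\kappa(Y)>0$ for all $Y\in\Irred(X)$. Then there is $\varepsilon>0$ such that
\[
\tau(x)\ge\varepsilon\Area(x)
\]
for every non-negative real solution $x$ of $S(X)$.
\end{corollary}
\begin{proof}
The non-negative solutions form a rational polyhedral cone, which is generated by finitely many integer solutions. By Proposition \ref{realise}, each generator satisfies either $\tau=\Area=0$, or $\tau>0$ and $\Area>0$. Choose $\varepsilon$ which works for all generators.
\end{proof}

\section{Cores of random sets of faces}\label{sec:3}

In this section we obtain real solutions of $S(X)$ from the universal cover, and we bound their curvature from above. No assumption on the curvature of $X$ is made here. By a \emph{cycle} we mean a real $2$-cycle of arbitrary, possibly infinite, support.

\subsection{Random complexes}
Give each vertex and each face $c$ of $\ti X$ a sequence of labels $U_1(c),U_2(c),\ldots$, all independent and uniformly distributed in $[0,1]$. The group $G$ acts on the resulting probability space $\Omega$ and preserves the measure. A \emph{random} object, such as a set of faces or a complex over $\ti X$, always means a measurable $G$-equivariant function on $\Omega$.

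The \emph{density} $|A|$ of a random set of cells is the expected number of its elements in a fixed set of orbit representatives. It vanishes if and only if $A$ is almost surely empty. For a random complex $Y$, let $|Y|$ be the density of its faces. Its edges and vertices have densities $e(Y)$ and $v(Y)$, counted over the orbit representatives of the edges and vertices of $\ti X$. Put
\[
\tau(Y)=|Y|-e(Y)+v(Y).
\]

Since $G$ acts freely on $\ti X$ with finitely many orbits of cells, the \emph{mass transport principle} holds, see \cite{BLPS}: if cells send non-negative masses to one another equivariantly, then the expected mass sent by the orbit representatives equals the expected mass received by them.

Use the graph distance for vertices and the gallery distance for faces. A vertex or face $c$ is an \emph{$(n,L)$-peak} if $U_n(c)>U_n(c')$ for all other cells $c'$ of the same dimension within distance $L$ of $c$. Distinct $(n,L)$-peaks of one dimension are at distance greater than $L$. For fixed $L$, almost surely every vertex and every face is an $(n,L)$-peak for infinitely many $n$.

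\begin{lemma}\label{solution}
Let $Y$ be a faithful, visibly irreducible random complex over $\ti X$. Then $S(X)$ has a non-negative solution $x$ with $\Area(x)=|Y|$ and $\tau(x)=\tau(Y)$.
\end{lemma}
\begin{proof}
Let $x_t$ be the density of the vertices of $\ti X$ of type $t$. Let $s$ be an edge type over an oriented edge of $X$, and let $e$ be any lift of that edge. By invariance, both sides of Equation (\ref{glue}) equal the probability that $e$ has type $s$. The formulas for $\Area(x)$ and $\tau(x)$ follow by counting corners and ends of edges.
\end{proof}

\subsection{Euler characteristic of a random complex}
Let $I$ be a free $G$-set with a finite set $D$ of orbit representatives. A random closed subspace $H\subseteq\ell^2(I)$ has von Neumann dimension
\[
\dim H=\BE\sum_{i\in D}\langle P_H\delta_i,\delta_i\rangle,
\]
where $P_H$ is the orthogonal projection. We use the following standard facts, see \cite{Gab,Luck}. The dimension is monotone, it is additive on orthogonal sums, and it vanishes only if $H=0$ almost surely. If $\phi\colon H\to H'$ is a random operator of uniformly bounded norm, then $\dim H=\dim\ker\phi+\dim\overline{\im\phi}$.

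For a random complex $Y$, let $Z(Y)$ be its space of square-summable cycles.

\begin{lemma}\label{euler}
Let $Y$ be a random complex over $\ti X$, and suppose that every component of $Y$ has more than $R$ faces, possibly infinitely many. Then
\[
\tau(Y)\le\dim Z(Y)+|Y|/R.
\]
\end{lemma}
\begin{proof}
Order the sides and the corners of $X$. Represent each edge of $Y$ by its least side and each vertex by its least corner. The spaces of $\ell^2$-chains of $Y$ become random coordinate subspaces of dimensions $|Y|$, $e(Y)$ and $v(Y)$, and the boundary operators $\partial_2,\partial_1$ are uniformly bounded. Since $\im\partial_2\subseteq\ker\partial_1$, we have
\[
|Y|-\dim Z(Y)\le e(Y)-\dim\overline{\im\partial_1}=e(Y)-v(Y)+\dim\ker\partial_1^*.
\]

The space $\ker\partial_1^*$ consists of the square-summable functions on vertices which are constant on components. Its dimension is the density of the vertices in finite components, each weighted by the reciprocal of the number of vertices of its component. In a finite component with $m$ faces and $k$ vertices, let each face send mass $1/(mk)$ to each vertex. Every vertex receives $1/k$, and every face sends $1/m<1/R$. Hence $\dim\ker\partial_1^*\le|Y|/R$.
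\end{proof}

\subsection{Construction of the core}
Let $Y$ be a complex over $\ti X$, and let $y$ be a vertex whose link violates visible irreducibility. Then one of the following \emph{moves} applies.

\begin{enumerate}[label=(M\arabic*)]
\item The link has a vertex of valence one, so that some edge of $Y$ has a single side. Delete the face containing this side, and all edges and vertices which no longer lie on a face.

\item The link is disconnected. Write it as a disjoint union of two non-empty subgraphs and split $y$ accordingly.

\item The link is connected and has a cut vertex $u$, which is the initial end of an oriented edge $a$. Write the link as $L_1\cup L_2$, where $L_1\cap L_2=\{u\}$ and each $L_i$ contains an edge. Split $y$ into vertices $y_1,y_2$ carrying the corners in $L_1,L_2$. Split $a$ into edges $a_1,a_2$, assigning a side of $a$ to $a_i$ when its corner at $u$ lies in $L_i$.
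\end{enumerate}

\begin{lemma}\label{moves}
Let $Y'$ be obtained from $Y$ by a move. If $Y$ is faithful, then so is $Y'$. Every cycle of $Y$ is supported on the faces of $Y'$ and is a cycle of $Y'$.
\end{lemma}
\begin{proof}
For (M1) and (M2), the natural map $Y'^{(1)}\to Y^{(1)}$ is an immersion. For (M3), it folds the edges $a_1$ and $a_2$, which have the same terminal vertex and distinct initial vertices, so it is a homotopy equivalence \cite{Stallings}. In all cases it is $\pi_1$-injective on components, which proves the first claim.

Let $z$ be a cycle of $Y$. It vanishes on a face deleted by (M1), and (M2) does not change the edges. For (M3), orient each corner at $y$ according to the orientation of its face, and give it the coefficient of that face in $z$. The condition $\partial z=0$ says that this defines a flow in the link which is conserved at every vertex. The restriction of the flow to $L_i$ is conserved at all vertices other than $u$. As $L_i$ is finite, it is also conserved at $u$. Hence the coefficient of $a_i$ in $\partial z$ is zero.
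\end{proof}

\begin{prop}\label{core}
Let $A$ be a random set of faces. There is a faithful, visibly irreducible random complex $Y$ over $\ti X$, with faces in $A$, such that almost surely every cycle of $\ti X$ supported on $A$ is a cycle of $Y$.
\end{prop}
\begin{proof}
Let $Y_0$ be the subcomplex of $\ti X$ formed by the closed faces in $A$. It is faithful and carries all cycles supported on $A$. Let $\ell$ be the largest length of a face of $X$, and put $L=2\ell+2$.

Given $Y_{n-1}$, consider all vertices $v$ of $\ti X$ which are $(n,L)$-peaks. If a move applies at some vertex over $v$, perform one such move. There are finitely many configurations of links over the image of $v$ in $X$, and we fix the choice of move for each of them in advance. A move at $v$ affects only cells within distance $\ell$ of $v$, so these moves do not interfere. Let $Y_n$ be the result.

Faces are only deleted, and partitions of the remaining sides and corners are only refined. Hence the sequence $Y_n$ is eventually constant over every finite subcomplex of $\ti X$, and it has a limit $Y$. A failure of faithfulness, or of the condition that a given chain is a cycle, is witnessed over a finite subcomplex. Only finitely many moves affect that subcomplex. So, by Lemma \ref{moves}, $Y$ is faithful and carries all cycles supported on $A$.

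Almost surely every vertex $v$ is a peak at some step after the links over $v$ have stabilised. No move applies there, since a move would change these links. Thus $Y$ is visibly irreducible.
\end{proof}

We call $Y$ a \emph{core} of $A$. Since its links are connected, any two faces in one component of $Y$ are joined by a gallery in that component.

\section{Cycles in positively curved complexes}\label{sec:4}

In this section we assume that $\kappa(Y)>0$ for all $Y\in\Irred(X)$. Fix $\varepsilon$ as in Corollary \ref{cor:eps} and an integer $R>2/\varepsilon$. Our aim is to find a random set of faces which supports no cycles and to which every other face is tied by a short cycle.

\begin{defn}[Independent set]
A random set of faces is \emph{independent} if almost surely it supports no non-zero square-summable cycle.
\end{defn}

\subsection{Key lemma}
The following lemma is the only place in the proof of Theorem \ref{thm1} where the curvature bound is used.

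\begin{lemma}\label{key}
Let $B$ be an independent random set. Let $S$ be a random set of faces whose distinct elements are at gallery distance greater than $2R$. Then, almost surely, every cycle supported on $B\cup S$ is a sum of cycles with pairwise disjoint supports, each of which has gallery diameter less than $R$.
\end{lemma}
\begin{proof}
Let $Y$ be a core of $B\cup S$, and let $Y^+$ be the union of its components with more than $R$ faces. This is again a faithful, visibly irreducible random complex. Let $S^+$ be the set of faces of $Y^+$ which belong to $S$.

An element of $Z(Y^+)$ which vanishes on $S^+$ is a square-summable cycle supported on $B$, and so it is zero. Thus restriction to $S^+$ is injective on $Z(Y^+)$, and
\begin{equation}\label{k1}
\dim Z(Y^+)\le|S^+|.
\end{equation}

Each $f\in S^+$ lies in a gallery-connected set of more than $R$ faces of $Y^+$. Hence at least $R$ faces of $Y^+$ are within gallery distance $R$ of $f$. Let $f$ send unit mass to each face of $Y^+$ within that distance. No face receives mass twice, and so
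\begin{equation}\label{k2}
R\,|S^+|\le|Y^+|.
\end{equation}

Combining Corollary \ref{cor:eps}, Lemmas \ref{solution} and \ref{euler}, and Inequalities (\ref{k1}) and (\ref{k2}), we obtain
\[
\varepsilon\,|Y^+|\le\tau(Y^+)\le\dim Z(Y^+)+\frac{|Y^+|}{R}\le\frac{2}{R}\,|Y^+|.
\]
Since $2/R<\varepsilon$, it follows that $|Y^+|=0$. So almost surely every component of $Y$ has at most $R$ faces. A cycle supported on $B\cup S$ is a cycle of $Y$, and its restrictions to the components of $Y$ give the required decomposition.
\end{proof}

\subsection{Maximal independent sets}

\begin{lemma}\label{maximal}
There is an independent random set $B$ which is not contained in any independent random set of larger density.
\end{lemma}
\begin{proof}
Put $B_0=\varnothing$. Choose an independent set $B_n\supseteq B_{n-1}$ whose density is within $1/n$ of the supremum over all such choices, and let $B=\bigcup_nB_n$. Restriction to $B\setminus B_n$ is injective on the space of square-summable cycles supported on $B$. So this space has dimension at most $|B|-|B_n|$ for every $n$, and $B$ is independent. Any independent set containing $B$ has density at most $|B_n|+1/n$ for every $n$.
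\end{proof}

\begin{prop}\label{basis}
Let $B$ be as in Lemma \ref{maximal}. Almost surely the following hold:
\begin{enumerate}
\item the set $B$ supports no non-zero cycle, square-summable or not;
\item for every face $f\notin B$ there is a unique cycle $z_f$ supported on $B\cup\{f\}$ with coefficient $1$ at $f$, and its support lies within gallery distance $R$ of $f$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{key} with $S=\varnothing$. A cycle supported on $B$ is a sum of finitely supported cycles on $B$, and these vanish since $B$ is independent. This proves (1), and also the uniqueness in (2).

Let $E$ be the random set of faces $f\notin B$ for which no cycle as in (2) exists. Suppose that $|E|>0$. Then, for some $n$, the set $S$ of $(n,2R)$-peaks in $E$ has positive density. By maximality, $B\cup S$ supports a non-zero cycle with positive probability. By Lemma \ref{key}, it then supports a non-zero cycle $z$ whose support has gallery diameter less than $R$. The support of $z$ meets $S$ by (1), and it does so in a single face $f$ since $S$ is separated. A multiple of $z$ shows that $f\notin E$, which is a contradiction.
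\end{proof}

\section{Fundamental groups of positively curved complexes}\label{sec:5}

We now prove the results stated in the introduction. We use the following theorem of Dunwoody \cite{Dun}: a group of cohomological dimension at most one over $\BR$ is the fundamental group of a graph of finite groups. If the group is finitely generated, then the graph can be taken to be finite, and so the group is virtually free \cite{KPS}.

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $C_i$ be the module of finitely supported real $i$-chains of $\ti X$. It is a finitely generated free $\BR G$-module. Let $Z_i\subseteq C_i$ be the submodule of cycles. Since $\ti X$ is simply connected, $Z_1\cong C_2/Z_2$, and we have an exact sequence
\begin{equation}\label{res}
0\longrightarrow Z_1\longrightarrow C_1\longrightarrow C_0\longrightarrow\BR\longrightarrow0.
\end{equation}
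Let $B$ and $z_f$ be as in Proposition \ref{basis}, and put $z_f=0$ for $f\in B$.

We first show that $Z_1$ is projective. The cycle $z_f$ is determined by the intersection of $B$ with a finite ball around $f$, so it takes finitely many values. Hence $P(f)=\BE\,z_f$ is a finitely supported cycle, and by invariance we obtain an $\BR G$-homomorphism $P\colon C_2\to Z_2$. For $z\in Z_2$, the chain $z-\sum_f z(f)z_f$ is a cycle supported on $B$, and so it vanishes almost surely. Taking expectations gives $P(z)=z$. Thus $Z_2$ is a direct summand of $C_2$, and $Z_1$ is finitely generated and projective.

We next show that the restriction map
\begin{equation}\label{dual}
\Hom_{\BR G}(C_1,\BR G)\longrightarrow\Hom_{\BR G}(Z_1,\BR G)
\end{equation}
is surjective. Identify $\Hom_{\BR G}(C_i,\BR G)$ with the space of finitely supported $i$-cochains on $\ti X$. Then the target of (\ref{dual}) is the space of finitely supported $2$-cochains which vanish on $Z_2$, and the map is the coboundary $\delta$. Let $c$ be such a $2$-cochain. Fix one realisation of $B$ for which Proposition \ref{basis} holds.

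Consider the linear map $u\mapsto(\delta u)|_B$ from finitely supported $1$-cochains to finitely supported functions on $B$. A linear functional on the target is an arbitrary $2$-chain supported on $B$, and it annihilates the image exactly when it is a cycle. By Proposition \ref{basis}(1), the map is therefore onto. Choose $u$ such that $c-\delta u$ vanishes on $B$. For $f\notin B$, this cochain also vanishes on $z_f\in Z_2$, and hence it vanishes at $f$. So $c=\delta u$, as required.

The surjection (\ref{dual}) splits, since its target is projective. Finitely generated projective modules are reflexive, so on dualising we see that $Z_1$ is a direct summand of $C_1$. By (\ref{res}), the sequence
\[
0\longrightarrow C_1/Z_1\longrightarrow C_0\longrightarrow\BR\longrightarrow0
\]
is a projective resolution. Thus $G$ has cohomological dimension at most one over $\BR$, and it is virtually free by Dunwoody's theorem.
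\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Wilton's theorem quoted in the introduction, $\rho_-(X)=\sigma_-(X)$ and this value is attained by a surface. So it suffices to show that $\rho_-(X)\le0$. If $G$ is not virtually free, this follows from Theorem \ref{thm1}.

Suppose that $G$ is virtually free and that $X$ is aspherical and not contractible. Then $G$ is torsion-free and non-trivial, so it is free of rank at least one and $\chi(X)\le0$. Since $X\in\Irred(X)$, we get $\rho_-(X)\le\kappa(X)\le0$.
\end{proof}

\subsection{Skeleta of manifolds}
A \emph{circuit} is a minimal finite set of faces of $\ti X$ which supports a non-zero cycle.

\begin{lemma}\label{circuit}
If $\rho_-(X)>0$, then every circuit is gallery-connected and has at most $2/\rho_-(X)$ faces.
\end{lemma}
\begin{proof}
Let $A$ be a circuit. By minimality, the cycles supported on $A$ are the multiples of one cycle $z$, whose support is all of $A$. Apply moves to the subcomplex formed by the closed faces in $A$ until none is available. By Lemma \ref{moves}, we obtain a finite, faithful, visibly irreducible complex $Y$ whose set of faces is $A$ and in which $z$ is a cycle.

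The restriction of $z$ to a component of $Y$ is a cycle, so $Y$ is connected and $A$ is gallery-connected. Moreover, $H_2(Y;\BR)$ is one-dimensional, and so $\tau(Y)=\chi(Y)\le2$. By Lemma \ref{essential}, $Y\in\Irred(X)$. Hence $\rho_-(X)\le\kappa(Y)\le2/\#A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The complex $\ti X$ is the $2$-skeleton of the universal cover of the manifold. Any two of its triangles are joined by a finite chain of tetrahedra in which consecutive members share a triangle. The boundary of a tetrahedron is a circuit. In a finite matroid, the relation of being equal or lying in a common circuit is transitive \cite[Chapter 4]{Oxley}. Apply this to the boundary vectors of the triangles in the chain. It follows that any two distinct triangles of $\ti X$ lie in a common circuit, and by Lemma \ref{circuit} their gallery distance is less than $2/\rho_-(X)$. Since $\ti X$ is locally finite, it is finite, and so is $\pi_1(X)$.
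\end{proof}

\begin{thebibliography}{BLPS99}
\bibitem[BLPS99]{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, O.~Schramm, \textit{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.
\bibitem[BM23]{BM} M.~A.~Blufstein, E.~G.~Minian, \textit{A $2$-complex with contracting non-positive immersions and positive maximal irreducible curvature}, arXiv:2306.00260.
\bibitem[Bo03]{Bowen} L.~Bowen, \textit{Periodicity and circle packings of the hyperbolic plane}, Geom. Dedicata 102 (2003), 213--236.
\bibitem[Ca09]{Cal} D.~Calegari, \textit{Stable commutator length is rational in free groups}, J. Amer. Math. Soc. 22 (2009), 941--961.
\bibitem[Du79]{Dun} M.~J.~Dunwoody, \textit{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) 38 (1979), 193--215.
\bibitem[Fo03]{Forman} R.~Forman, \textit{Bochner's method for cell complexes and combinatorial Ricci curvature}, Discrete Comput. Geom. 29 (2003), 323--374.
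\bibitem[Ga02]{Gab} D.~Gaboriau, \textit{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. Inst. Hautes \'Etudes Sci. 95 (2002), 93--150.
\bibitem[KPS73]{KPS} A.~Karrass, A.~Pietrowski, D.~Solitar, \textit{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. 16 (1973), 458--466.
\bibitem[Le82]{Lei} F.~T.~Leighton, \textit{Finite common coverings of graphs}, J. Combin. Theory Ser. B 33 (1982), 231--238.
\bibitem[L\"u02]{Luck} W.~L\"uck, \textit{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer-Verlag, 2002.
\bibitem[Ly09]{Lyons} R.~Lyons, \textit{Random complexes and $\ell^2$-Betti numbers}, J. Topol. Anal. 1 (2009), 153--175.
\bibitem[My41]{Myers} S.~B.~Myers, \textit{Riemannian manifolds with positive mean curvature}, Duke Math. J. 8 (1941), 401--404.
\bibitem[Ox11]{Oxley} J.~Oxley, \textit{Matroid theory}, second edition, Oxford University Press, 2011.
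\bibitem[Sta83]{Stallings} J.~R.~Stallings, \textit{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.
\bibitem[Sto76]{Stone} D.~A.~Stone, \textit{A combinatorial analogue of a theorem of Myers}, Illinois J. Math. 20 (1976), 12--21.
\bibitem[TS26]{TS} N.~Ta~Shma, \textit{Cycle counting and character expectations using alternating structures}, arXiv:2608.27593.
\bibitem[Tr10]{Trout} A.~Trout, \textit{Positively curved combinatorial $3$-manifolds}, Electron. J. Combin. 17 (2010), R49.
\bibitem[Wi18]{W0} H.~Wilton, \textit{Essential surfaces in graph pairs}, J. Amer. Math. Soc. 31 (2018), 893--919.
\bibitem[Wi22a]{W1} H.~Wilton, \textit{Rational curvature invariants for $2$-complexes}, arXiv:2210.09853.
\bibitem[Wi22b]{W2} H.~Wilton, \textit{Rationality theorems for curvature invariants of $2$-complexes}, arXiv:2210.09841.
\bibitem[Ws04]{Wise} D.~T.~Wise, \textit{Sectional curvature, compact cores, and local quasiconvexity}, Geom. Funct. Anal. 14 (2004), 433--468.
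\end{thebibliography}

\end{document}
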